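\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Poles and denominators of real zeta functions with signs for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the poles of the real zeta functions with signs of an arbitrary polynomial $f\in\R[x,y]$, at the motivic level and at the level of the virtual Poincar\'e polynomial. Jaudon did this when only one component of the resolution contributes to a candidate pole, and asked whether several contributions can cancel. We show that they cannot. More precisely, we compute the exact denominators of $Z_\beta(f;T)$ and $Z^\pm_\beta(f;T)$, and thus all their poles, real or not, with their orders. For the topological zeta functions with signs, the same criterion holds for irreducible germs but fails in general. Finally, the resulting comparison between naive poles and poles with signs fails in three variables.
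\end{abstract}

\maketitle

\section*{Introduction}

Let $f\in\C[x,y]$ vanish at the origin. Denef and Loeser \cite{DL1,DL2} express the topological and motivic zeta functions of $f$ through the components $E_j$ of an embedded resolution and their numerical data $(\nu_j,N_j)$. Every component gives a candidate pole $-\nu_j/N_j$, but most candidates disappear from the sum. Building on work of Loeser \cite{Lo}, Veys found those that remain.

\begin{thm}[\cite{Ve}, Theorem 4.3]
For the canonical embedded resolution of $f$, the poles of the local topological zeta function are the numbers $-\nu_i/N_i$ such that $E_i$ is a component of the strict transform, or an exceptional curve with at least three intersection points with other components.
\end{thm}

For a real polynomial $f$, Fichou \cite{Fi} used the virtual Poincar\'e polynomial $\beta$ to define a naive zeta function $Z_\beta(f;T)$ and two zeta functions with signs $Z_\beta^\pm(f;T)$. They are invariants of blow-Nash equivalence. They are specializations of motivic series $Z_{mot}$, $Z^\pm_{mot}$, and they specialize in turn to the real topological zeta functions $Z_{top}$, $Z_{top}^\pm$ of \cite{J1}.

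Jaudon proved the real analogue of Veys' theorem for the naive zeta functions \cite[Theorem 0.4]{J1}. For $Z_\beta^\pm$ he showed that a candidate is a pole provided that \emph{exactly one} component contributes to it \cite[Theorem 0.5]{J1}, and he asked whether cancellations between different contributions can occur \cite[Remark 3.18]{J1}. Some poles have since been found in every dimension. The largest pole of $Z^\pm_\beta$ is given by the real log canonical threshold with sign \cite{J2}, and the real remarkable numbers of \cite{BLSZ} give poles of the naive motivic zeta function. These results do not settle the question.

Here we answer it, and we also determine the poles that are not of the form $T=u^{-s_0}$. Call a real component of the resolution \emph{essential} if it is a branch of the strict transform, or an exceptional curve that meets at least three other complex components or no other real component. Let $J_\R^\pm$ be the set of real components that touch the region $\{\pm f>0\}$.

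\begin{thm}[= Corollary \ref{cor:poles}]
Let $f\in\R[x,y]$ be nonzero with $f(0)=0$. The poles of $Z^\pm_\beta(f;u^{-s})$, and those of $Z^\pm_{mot}(f;\LL^{-s})$, are exactly the numbers $-\nu_i/N_i$ with $i\in J^\pm_\R$ essential.
\end{thm}

\begin{thm}[= Theorem \ref{thm:den}]
The reduced denominator of $Z^\pm_\beta(f;T)$ is
$$\operatorname{lcm}\{\,1-u^{-\nu_i}T^{N_i}\mid i\in J^\pm_\R\text{ essential}\,\},$$
up to the following corrections, which can occur only when the complex log canonical threshold has the form $1/q$ with $q\in\Z$. The factor $1-u^{-1}T^q$ is squared under condition \emph{(D)} of Definition \ref{def:DT}, and the factor $1+u^{-1}T^q$ is removed under condition \emph{(T)}. The same holds for $Z_\beta(f;T)$, with all the essential components and without the second correction.
\end{thm}

In the naive case, the contributions to a candidate pole all have the same sign. This fails for $Z^\pm_\beta$: the neighbour of $E_i$ with smaller ratio $\nu/N$ is not seen when $f$ has the wrong sign at the intersection point. In that case $f$ changes sign along $E_i$, so $E_i$ meets components of odd multiplicity. We show that a suitably chosen one produces a term in the residue that nothing can cancel, because non-real components come in conjugate pairs.

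The paper has four sections. The first fixes notation. The second studies the numerical data of the resolution and establishes the congruence needed for the parity argument. The third proves the two theorems above. The fourth shows how far they extend. The criterion holds for $Z^\pm_{top}$ when the germ is irreducible (Theorem \ref{thm:top}), but in general two nonzero topological contributions can cancel (Example \ref{ex:top}). Also, for curves the poles of $Z_\beta$ are those of $Z_\beta^+$ together with those of $Z^-_\beta$, and this is false in three variables (Proposition \ref{prop:dim3}).

\section{Real zeta functions of a plane curve}

Let $\mathcal M_\R$ be the Grothendieck ring of real algebraic varieties with $\LL=[\R]$ inverted. The virtual Poincar\'e polynomial \cite{MP1} is the ring morphism $\beta:\mathcal M_\R\to\Z[u,u^{-1}]$ that sends a compact nonsingular variety to its Poincar\'e polynomial modulo $2$.

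\begin{defi}
Let $f\in\R[x_1,\dots,x_d]$ vanish at $0$. Let $\mathcal X_n$ be the set of $n$-jets of real arcs $\gamma$ with $\gamma(0)=0$ and $\operatorname{ord}_t f\circ\gamma=n$. Let $\mathcal X_n^\pm$ be the subset where $f\circ\gamma\equiv\pm t^n \bmod t^{n+1}$. We set
$$Z_{mot}(f;T)=\sum_{n\ge1}[\mathcal X_n]\LL^{-nd}T^n,\qquad Z^\pm_{mot}(f;T)=\sum_{n\ge1}[\mathcal X^\pm_n]\LL^{-nd}T^n.$$
Their images under $\beta$ are $Z_\beta$ and $Z^\pm_\beta$. Finally, $Z^\pm_{top}(f;s)$ is the limit of $(u-1)Z^\pm_\beta(f;u^{-s})$ as $u\to1$.
\end{defi}

The series $Z_\beta$ and $Z_\beta^\pm$ lie in $\Q(u)(T)$. Their \emph{denominator} is the reduced one, normalized to have constant term $1$. As in \cite{J1}, a rational number $s_0$ is called a pole if $T=u^{-s_0}$ is one.

For the motivic series we use the notion of pole of \cite[\S4]{RV}, through two of its properties only. The order of $s_0$ is at least its order after applying $\beta$. It is at most the number of factors with $\nu/N=-s_0$ in any product of factors $1-\LL^{-\nu}T^N$ that turns the series into a polynomial.

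\begin{notation}
Until Section \ref{ss:dim3}, $f\in\R[x,y]$ is nonzero and $f(0)=0$. Let $\sigma:X\to\mathbb A^2_\R$ be the canonical embedded resolution at the origin. We blow up the origin, and then repeatedly all points above it, real or not, where the total transform does not have normal crossings. Blowing up the origin in all cases avoids treating normal crossing germs separately.

Let $E_j$, $j\in J$, be the \emph{complex} components of the total transform near $\sigma^{-1}(0)$. They are the exceptional curves and the analytic branches of the strict transform. Write
$$\operatorname{div}(f\circ\sigma)=\sum N_jE_j,\qquad K_X=\sum(\nu_j-1)E_j,\qquad \lambda_0=\min_{j\in J}\nu_j/N_j.$$
We call $\nu_j/N_j$ the \emph{ratio} of $j$. The dual graph is a tree in which the branches are leaves, and $V(i)$ denotes the set of neighbours of $i$.

Complex conjugation acts on this tree and fixes the first exceptional curve. Hence it exchanges no two adjacent vertices, and its fixed vertices form a subtree $J_\R$. We call them \emph{real}. Real points of $\sigma^{-1}(0)$ lie only on real components. A real exceptional curve comes from blowing up a real point, so it is isomorphic to $\mathbb P^1_\R$.
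\end{notation}

We treat the three zeta functions together by means of a symbol $\eps\in\{\circ,+,-\}$, where $\circ$ stands for the naive case.

\begin{defi}
Let $E_i$ be a real exceptional curve, and let $E_i^0$ be the complement in $E_i$ of the other components. Put $C_i^\circ=E_i^0(\R)$. Let $C_i^\pm$ be the set of real normal vectors to $E_i^0$ on which the leading form of $f\circ\sigma$ equals $\pm1$. If $f\circ\sigma=w(x,y)y^{N_i}$ locally, then $C_i^\pm$ is given by $w(x,0)t^{N_i}=\pm1$.

For adjacent real $i,j$, put $e^\circ_{ij}=1$. Let $e_{ij}^\pm$ be half the number of quadrants at $E_i\cap E_j$ in which $\pm f\circ\sigma>0$. Thus $e^\pm_{ij}=1$ if $N_i$ or $N_j$ is odd, and $e_{ij}^\pm\in\{0,2\}$ otherwise.

Put $J_\R^\circ=J_\R$. Let $J_\R^\pm$ be the set of real $i$ such that $E_i(\R)\cap\sigma^{-1}(0)$ meets the closure of $\{\pm f\circ\sigma>0\}$. An exceptional curve lies in $J_\R^\eps$ if and only if $C_i^\eps\ne\emptyset$. A branch lies in $J^\eps_\R$ if and only if $e^\eps_{ij}>0$ for its unique neighbour $j$.
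\end{defi}

Set $\psi(z)=1/(z-1)$, and note that
\begin{equation}\label{eq:psi}
\psi(z)+\psi(z^{-1})=-1 .
\end{equation}
In two variables the Denef--Loeser formulas read as follows.

\begin{thm}[\cite{Fi}, Propositions 4.2 and 4.4; see \cite{J1}, \S1]
Put $\tau_j=\LL^{\nu_j}T^{-N_j}$. Then $Z_{mot}=(\LL-1)Z^\circ_{mot}$, and for each $\eps$,
\begin{equation}\label{eq:DL}
Z^\eps_{mot}=\sum_i[C_i^\eps]\,\psi(\tau_i)+(\LL-1)\sum_{\{i,j\}}e^\eps_{ij}\,\psi(\tau_i)\psi(\tau_j).
\end{equation}
The first sum runs over the real exceptional curves and the second over the edges of $J_\R$.
\end{thm}

For $\eps=\circ$, formula \eqref{eq:DL} is the definition of $Z^\circ_{mot}$. We write $Z_\beta^\circ=Z_\beta/(u-1)$ for its image under $\beta$.

\begin{defi}
A real component is \emph{inessential} if it is an exceptional curve with one or two neighbours, all of them real. Otherwise it is \emph{essential}. We write $\cE^\eps$ for the set of essential elements of $J_\R^\eps$.

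A real exceptional curve is \emph{terminal} if it has exactly one real neighbour and this neighbour has the same ratio.
\end{defi}

Non-real neighbours come in pairs, so this agrees with the definition in the introduction.

\section{Numerical data of the canonical resolution}

When a component $E_i$ is fixed, we write $\lambda=\nu_i/N_i$ and $\alpha_j=\nu_j-\lambda N_j$. Suppose that $E_i$ is exceptional and put $\kappa_i=-E_i^2$. The equality $E_i\cdot\operatorname{div}(f\circ\sigma)=0$ and the adjunction formula give the classical relations \cite{Lo}
\begin{equation}\label{eq:rel}
\sum_{j\in V(i)}N_j=\kappa_iN_i,\qquad\sum_{j\in V(i)}(\nu_j-1)=\kappa_i\nu_i-2,
\end{equation}
and therefore
\begin{equation}\label{eq:sum}
\sum_{j\in V(i)}(1-\alpha_j)=2 .
\end{equation}

\begin{lem}\label{lem:gcd}
If $i$ and $j$ are adjacent, then $\gcd(\nu_i,\nu_j)=1$.
\end{lem}

\begin{proof}
A branch has $\nu=1$. Blowing up a point on a single exceptional curve creates an adjacent pair $(\nu,\nu+1)$. Blowing up the intersection of two exceptional curves replaces the pair $(\nu,\nu')$ by $(\nu,\nu+\nu')$ and $(\nu+\nu',\nu')$. The lemma follows by induction.
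\end{proof}

The next proposition refines Loeser's inequality $\alpha_j<1$ \cite[Proposition II.3.1]{Lo}. It is a surface version of Shokurov's description of the coefficients of the different \cite[\S3]{Sh}. We prove it directly.

\begin{prop}\label{prop:dich}
Let $E_i$ be exceptional and $j\in V(i)$. At least one of the following holds.
\begin{enumerate}[\rm(a)]
\item There are integers $k\ge0$ and $d_j\ge1$ with $(\nu_j,N_j)=(1,d_j)+k(\nu_i,N_i)$. In particular $\alpha_j=1-\lambda d_j$ and $N_j\equiv d_j\bmod N_i$.
\item One has $\alpha_j\le\frac12$, and $j$ is real if $i$ is real.
\end{enumerate}
In both cases $\alpha_j<1$.
\end{prop}

\begin{proof}
Let $P_1=0,P_2,\dots,P_n$ be the successive centres of $E_i$, and let $F_1,\dots,F_n=E_i$ be the curves they create. Let $Y$ be the complex surface obtained by blowing up only these points. The resolution factors through $Y$. Let $Q\in F_n$ be the image of $E_i\cap E_j$. If $Q$ lies on a second exceptional curve $F_a$, let $\theta$ be the numerical data of $F_a$. Otherwise put $\theta=(1,0)$.

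In passing from $Y$ to the resolution, the point of $E_i$ above $Q$ is blown up $k\ge0$ times. Starting from $\theta$, each of these blowings-up adds $(\nu_i,N_i)+(0,\mu)$ to the previous pair, where $\mu\ge0$ is the multiplicity at the centre of the strict transform of $\operatorname{div}f$. Hence
$$(\nu_j,N_j)=\theta+k(\nu_i,N_i)+(0,d),\qquad d\ge0 .$$
This also holds for $k=0$, when $E_j$ is either $F_a$ or a branch.

If $Q$ lies on no other exceptional curve, then the strict transform passes through $Q$, since otherwise $Q$ would be neither blown up nor an intersection point. So $d\ge1$ and (a) holds.

Suppose now that $Q\in F_a$. If $i$ is real, then all the $P_l$ are real, hence so are $Q$ and $j$. Put $A_l=\nu(F_l)-\lambda N(F_l)$, so that $A_n=0$ and $\alpha_j\le A_a$. It remains to show that $A_a\le\frac12$. Let $S$ be the strict transform of $\operatorname{div}f$ on $Y$, and let $B=\sum_{l<n}(1-A_l)F_l$. Then
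$$K_Y+\lambda S+F_n+B=\lambda\operatorname{div}_Y(f)$$
has degree zero on every $F_l$. For $l<n$ we have $b_l:=-F_l^2\ge2$ on $Y$, because $P_{l+1}\in F_l$. Therefore
$$B\cdot F_l=-(b_l-2)-\lambda S\cdot F_l-F_n\cdot F_l\le0\qquad(l<n).$$
Since the intersection matrix of the $F_l$ is negative definite, $B$ is effective. Taking $l=a$ gives
$$-b_a(1-A_a)\le B\cdot F_a\le-(b_a-2)-1,$$
that is, $A_a\le1/b_a\le\frac12$.
\end{proof}

We recover the ordering of the tree found by Veys \cite{Ve}.

\begin{cor}\label{cor:order}
\begin{enumerate}[\rm(1)]
\item If $\nu_i/N_i>\lambda_0$, then exactly one neighbour $i^-$ of $i$ has $\alpha_{i^-}<0$, and all the others have $\alpha_j>0$. If $i$ is real, so is $i^-$.
\item If two adjacent components have the same ratio, then this ratio is $\lambda_0$, and $\lambda_0=1/q$ for an integer $q$.
\end{enumerate}
\end{cor}

\begin{proof}
All terms of \eqref{eq:sum} are positive. So if one neighbour of an exceptional curve has smaller ratio, all its other neighbours have larger ratio. Follow the path from a vertex of ratio $\lambda_0$ to $i$. Its interior vertices are exceptional, so once the ratio has increased it increases at every later step. This gives $i^-$, which is unique and hence fixed by conjugation when $i$ is.

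Part (2) follows from (1) and Lemma \ref{lem:gcd}, since the numerator of the common ratio divides both $\nu_i$ and $\nu_j$.
\end{proof}

\begin{lem}\label{lem:term}
Let $i$ be terminal, with real neighbour $j$. Then $i$ is essential, its ratio is $\lambda_0=1/q$ with $q$ even, and $\nu_j\equiv-1\bmod\nu_i$.
\end{lem}

\begin{proof}
The ratio is $1/q$ by Corollary \ref{cor:order}. The neighbours $l\ne j$ are not real, so they satisfy Proposition \ref{prop:dich}(a). As $\alpha_j=0$, relation \eqref{eq:sum} gives $\sum_{l\ne j}d_l=q$. These neighbours therefore exist, and they come in conjugate pairs with equal $d_l$. So $i$ is essential and $q$ is even. Finally $\nu_l\equiv1\bmod\nu_i$ for $l\neq j$, and \eqref{eq:rel} gives $\nu_j-1\equiv-2\bmod \nu_i$.
\end{proof}

\section{Poles of the real zeta functions for curves}

We fix $\eps\in\{\circ,+,-\}$ and often omit it from $C_i^\eps$ and $e_{ij}^\eps$. Sums involving $e_{ij}$ run over the real neighbours $j$ of $i$ with $e_{ij}\ne0$.

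\subsection{The contribution of one component}

For a real exceptional curve $E_i$, let $\overline C_i$ be the nonsingular compactification of $C_i$, and let $c_i$ be its number of connected components. Thus $c_i\ge1$ if and only if $i\in J_\R^\eps$.

Let $v_2$ be the $2$-adic valuation. A real neighbour $j$ of $i$ is a \emph{fold} if $v_2(N_j)<v_2(N_i)$. Part (1) below is contained in \cite[Remark 3.7 and Proposition 3.12]{J1}. Parts (2) and (3) compute $c_i$.

\begin{prop}\label{prop:c}
\begin{enumerate}[\rm(1)]
\item The curve $\overline C_i$ has $e_{ij}$ points above $E_i\cap E_j$, and $\beta(C_i)=c_i(u+1)-\sum_je_{ij}$. If $\eps=\circ$ or $N_i$ is odd, then $c_i=1$.
\item If $\eps=\pm$ and $i$ has a fold, then $2c_i=\sum_{j\text{ fold}}e_{ij}$.
\item Suppose that $\eps=\pm$, that $N_i$ is even, and that $i\in J_\R^\eps$ has no fold. Let $n_i$ be the number of real neighbours with $v_2(N_j)=v_2(N_i)$. Then $c_i=2$ if $\kappa_i+n_i$ is even, and $c_i=1$ otherwise.
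\end{enumerate}
\end{prop}

\begin{proof}
The case $\eps=\circ$ is clear, so let $\eps=\pm$. Near a real point $E_i\cap E_j=\{x=0\}$ we may rescale $t$ by an analytic unit so that $C_i$ has equation $x^{N_j}t^{N_i}=\eta$ with $\eta\in\{1,-1\}$. This curve has $2e_{ij}$ half-branches above $x\to0$. Write $(N_i,N_j)=g(n,n')$ with $n,n'$ coprime. The half-branches are paired by the parametrizations
$$(x,t)=(\pm s^n,\pm s^{-n'}),$$
and $s=0$ is a point of $\overline C_i$. This gives the first two assertions of (1). If $N_i$ is odd, then $\overline C_i\to E_i(\R)$ is a homeomorphism, so $c_i=1$.

Let $N_i$ be even. Above each component of $E_i^0(\R)$ there are no sheets, or two sheets exchanged by $t\mapsto-t$. At a fold $n$ is even and $n'$ is odd, so the two sheets on the same side of the point are joined. At any other point $N_j$ is even and $n$ is odd, so the sheets continue through the point.

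If there are folds, they cut the circle $E_i(\R)$ into arcs, and each arc covered by $C_i$ lifts to one circle. Such an arc has two ends, and exactly $e_{ij}$ of these ends lie at the fold $j$. This proves (2).

If there is no fold, $\overline C_i\to E_i(\R)$ is a double covering. Along a sheet, the normal vector changes side exactly at the $n_i$ points where $n'$ is odd. The real normal bundle is orientable if and only if $\kappa_i$ is even. This proves (3).
\end{proof}

\begin{lem}\label{lem:iness}
Let $i$ be inessential. Then $e_{ij}=c_i$ for all $j\in V(i)$, and $C_i$ is isomorphic to $c_i$ copies of $\R$ if $|V(i)|=1$, and of $\R^*$ if $|V(i)|=2$.
\end{lem}

\begin{proof}
We may assume $\eps=\pm$. Place one intersection point at $x=\infty$ and the other one, if any, at $x=0$. Trivialize the normal bundle over the affine line. The leading form of $f\circ\sigma$ is then $wt^{N_i}$ or $wx^{N_j}t^{N_i}$ with $w\in\R^*$.

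In the first case $C_i$ is the product of a finite set and $\R$. In the second case a monomial change of coordinates on $(\R^*)^2$ makes it the product of a finite set and $\R^*$. Each copy has one point at infinity above each intersection point, so Proposition \ref{prop:c}(1) gives $e_{ij}=c_i$.
\end{proof}

\begin{notation}\label{not:T0}
By \eqref{eq:DL}, every pole of $Z^\eps_\beta$ in an algebraic closure of $\C(u)$ has the form $T_0=\xi u^\lambda$, where $\xi$ is a root of unity and $\lambda=p/q>0$ is in lowest terms. Fix such a $T_0$. Put $\zeta=\xi^q$, let $m$ be the order of $\zeta$, and set
$$\alpha_j=\nu_j-\lambda N_j,\qquad z_j=u^{\nu_j}T_0^{-N_j}=\xi^{-N_j}u^{\alpha_j}.$$
We call $i$ \emph{active} if $z_i=1$. This means that $(\nu_i,N_i)$ is an integer multiple of $m(p,q)$. Let $\cA$ be the set of active elements of $\cE^\eps$.
\end{notation}

For active $i$ we have $u^{\nu_i}T^{-N_i}-1\sim N_i(1-T/T_0)$ as $T\to T_0$. Hence
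$$\lim_{T\to T_0}(1-T/T_0)^2Z^\eps_\beta=(u-1)\sum\frac{e_{ij}}{N_iN_j},$$
where the sum runs over the real edges with both ends active. So \emph{$T_0$ is a double pole if and only if some such edge has $e_{ij}>0$}. By Lemma \ref{lem:gcd} and Corollary \ref{cor:order}, this forces $m=p=1$ and $\lambda=\lambda_0$.

Suppose that $T_0$ is not a double pole. By Proposition \ref{prop:c}(1),
$$\lim_{T\to T_0}(1-T/T_0)Z^\eps_\beta=(u-1)\rho,\qquad\rho=\sum_{i\in J_\R^\eps\text{ active}}\frac{\rho_i}{N_i}.$$
Here the contribution $\rho_i$ is $e_{ij}\psi(z_j)$ for a branch with neighbour $j$. For an exceptional curve it is
\begin{equation}\label{eq:rho}
\rho_i=c_i+\Big(2c_i-\sum_je_{ij}\Big)\psi(u)+\sum_je_{ij}\psi(z_j).
\end{equation}

Inessential curves contribute nothing, as in \cite[Proposition 3.8]{J1} for $\xi=1$. Indeed, if $V(i)=\{j\}$, then \eqref{eq:rel} gives $z_j=u^{-1}$. If $V(i)=\{j,l\}$, it gives $z_jz_l=1$. In both cases $\rho_i=0$ by Lemma \ref{lem:iness} and \eqref{eq:psi}. Therefore
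\begin{equation}\label{eq:total}
\rho=\sum_{i\in\cA}\rho_i/N_i .
\end{equation}

\subsection{Sums of contributions}

Functions of the form $\psi(\omega v^k)$, with $\omega$ a root of unity, satisfy linear relations such as $\psi(v)+\psi(-v)=2\psi(v^2)$. The next lemma, together with Lemma \ref{lem:gcd}, excludes these from \eqref{eq:total}.

\begin{lem}\label{lem:indep}
Let $\zeta$ be a primitive $m$-th root of unity. The constant $1$ and the functions $\psi(\zeta^tv^k)$, for $k\ge1$ and $t\in\Z/m\Z$ with $\gcd(t,k,m)=1$, are linearly independent in $\C(v)$.
\end{lem}

\begin{proof}
In a nontrivial relation, choose a term $\psi(\zeta^tv^k)$ with $k$ maximal. Let $\eta$ be a primitive $mk$-th root of unity with $\eta^k=\zeta$. Since $\gcd(t,k,m)=1$, the Chinese remainder theorem gives an integer $s\equiv-t\bmod m$ prime to $k$. Then $v_0=\eta^s$ is a pole of the chosen term, and $v_0^m$ has order exactly $k$.

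If $\psi(\zeta^{t'}v^{k'})$ occurs in the relation and has a pole at $v_0$, then $v_0^{mk'}=1$. So $k$ divides $k'$, whence $k'=k$ and then $t'=t$. Thus the pole at $v_0$ is not cancelled, a contradiction.
\end{proof}

Return to Notation \ref{not:T0}. Choose integers $p',q'$ with $qp'-pq'=1$, and put $v=\xi^{-q'}u^{1/q}$. If $(\nu,N)=t(p,q)+k(p',q')$, then
$$u^\nu T_0^{-N}=\zeta^{-t}v^k,\qquad k=q\nu-pN .$$
Moreover $\gcd(t,k,m)=1$ whenever $\nu$ is prime to $m$. This applies to $(\nu,N)=(1,0)$. By Lemma \ref{lem:gcd}, it also applies to every neighbour of an active component.

Using \eqref{eq:psi} when $k<0$, we see that each $\rho_i$ lies in the span of the functions of Lemma \ref{lem:indep}. For $0<a<1$, let $\ell_a$ be the linear form on this span that adds up the coefficients of the $\psi(\zeta^tv^k)$ with $k=qa$. For an exceptional curve $i\in\cA$, formula \eqref{eq:rho} gives
\begin{equation}\label{eq:ell}
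\ell_a(\rho_i)=\sum_{j\,:\,\alpha_j=a}e_{ij}-\sum_{j\,:\,\alpha_j=-a}e_{ij}.
\end{equation}

\begin{thm}\label{thm:main}
Suppose that $T_0$ is not a double pole and that $\cA\ne\emptyset$. Then $\rho=0$ if and only if $\eps=\pm$, $m=2$, and every element of $\cA$ is terminal.
\end{thm}

\begin{proof}
If a real exceptional curve $E_i$ has no real neighbour, then it is the only real component, it is not terminal, and $\rho=c_i(1+2\psi(u))/N_i\ne0$. So we may assume that every exceptional curve in $\cA$ has at least three neighbours, at least one of them real. In Steps 1--3 we show that $\rho\ne0$ unless all elements of $\cA$ are terminal.

\smallskip\noindent\emph{Step 1: $\cA$ contains a branch.} Then $m=1$, because a branch has $\nu=1$. Every function $\psi(u)$ or $\psi(z_j)$ occurring in $\rho$ is therefore of the form $\psi(v^k)$, and $k\neq0$ since $T_0$ is not a double pole. The values of such a function at $v=0$ and $v=\infty$ add up to $-1$.

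It follows that $\rho_i(0)+\rho_i(\infty)$ is $0$ for an exceptional curve, by \eqref{eq:rho}, and is $-e_{ij}<0$ for a branch in $\cA$. Hence $\rho\ne0$. From now on $\cA$ contains no branch.

\smallskip\noindent\emph{Step 2: $\lambda>\lambda_0$.} For $i\in\cA$, let $i^-$ be the real neighbour given by Corollary \ref{cor:order}, and put $a_i=-\alpha_{i^-}>0$. Relation \eqref{eq:sum} becomes
\begin{equation}\label{eq:ai}
\sum_{j\in V(i)\setminus\{i^-\}}(1-\alpha_j)=1-a_i .
\end{equation}
The sum has at least two terms, all positive. So $0<a_i<\alpha_j<1$ for every $j\in V(i)\setminus\{i^-\}$.

Suppose first that $e_{ii^-}>0$ for all $i\in\cA$, which is always so when $\eps=\circ$. Take $a=\min_{i\in \cA} a_i$. The first sum in \eqref{eq:ell} is empty for every $i$, so $\ell_a(\rho)<0$.

Suppose now that $e_{ii^-}=0$ for some $i\in\cA$. Then $\eps=\pm$, both $N_i$ and $N_{i^-}$ are even, and $\eps f\circ\sigma\le0$ near $E_i\cap E_{i^-}$. Since $N_i$ is even, $f\circ\sigma$ has a well-defined sign near each point of $E_i^0(\R)$. Along the circle $E_i(\R)$ this sign changes exactly at the real neighbours of odd multiplicity. As $i\in J_\R^\eps$, both signs occur. So $i$ has at least two real neighbours of odd multiplicity, and neither is $i^-$.

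By \eqref{eq:ai}, one of these two neighbours, say $j$, has $\alpha_j>\frac12$. Proposition \ref{prop:dich} then gives $\alpha_j=1-\lambda d_j$ with $d_j\equiv N_j\bmod N_i$, so $d_j$ is odd.

We now let $i$ vary. Let $\mathcal O$ be the set of pairs $(i,j)$ such that $i\in\cA$, $j$ is a real neighbour of $i$, $\alpha_j>\frac12$, and the integer $d_j=(1-\alpha_j)/\lambda$ is odd. We have just shown that $\mathcal O\ne\emptyset$. For $(i,j)\in\mathcal O$, the congruence $N_j\equiv d_j\bmod N_i$ shows that $N_i$ and $N_j$ are not both even, so $e_{ij}=1$. Let $d$ be the least value of $d_j$ on $\mathcal O$, and put $a=1-\lambda d>\frac12$.

We claim that $a_i\ne a$ for all $i\in\cA$. Suppose that $a_i=a$. Every $j\in V(i)\setminus\{i^-\}$ then has $\alpha_j>a>\frac12$, so Proposition \ref{prop:dich}(a) applies to all of them, and \eqref{eq:ai} reads
$$\sum_{j\in V(i)\setminus\{i^-\}}d_j=d .$$
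The non-real neighbours come in conjugate pairs and contribute an even number to this sum. As $d$ is odd, some real neighbour $j$ has $d_j$ odd, so $(i,j)\in\mathcal O$. The sum has at least two positive terms, so $d_j<d$. This contradicts the choice of $d$ and proves the claim.

Thus the second sum in \eqref{eq:ell} is empty for every $i\in\cA$, and the first is positive for at least one $i$. Hence $\ell_a(\rho)>0$.

\smallskip\noindent\emph{Step 3: $\lambda=\lambda_0$.} Now $0\le\alpha_j<1$ for all neighbours $j$ of elements of $\cA$. If $e_{ij}>0$ and $\alpha_j>0$ for some $i\in\cA$ and some real $j\in V(i)$, then $\ell_{\alpha_j}(\rho)>0$ by \eqref{eq:ell}.

Otherwise, let $i\in\cA$. It has at least three neighbours, so by \eqref{eq:sum} at most one of them has $\alpha_j=0$. Hence at most one has $e_{ij}>0$. On the other hand, $C_i$ covers some arc of $E_i^0(\R)$, and $e_{ij}>0$ at each endpoint of this arc. If $i$ had two or more real neighbours, these endpoints would be distinct. So $i$ has exactly one real neighbour $j$, with $e_{ij}>0$ and $\alpha_j=0$. That is, $i$ is terminal.

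\smallskip\noindent\emph{Step 4: all elements of $\cA$ are terminal.} Let $i\in\cA$, with real neighbour $j$. As in Step 3, $e_{ij}>0$. By Lemma \ref{lem:term}, $p=1$, $q$ is even, $(\nu_j,N_j)=\nu_j(1,q)$ and $\nu_j\equiv-1\bmod m$. Hence $z_j=\zeta^{-\nu_j}=\zeta$. Moreover $\zeta\ne1$, since $T_0$ is not a double pole.

If $\eps=\circ$, then $\rho_i=1+\psi(u)+\psi(\zeta)$ for all $i\in\cA$, so $\rho\ne0$. If $\eps=\pm$, then $e_{ij}=2$, because $N_i$ and $N_j$ are even. So \eqref{eq:rho} gives
$$\rho=(1+2\psi(u))\sum_{i\in\cA}\frac{c_i-1}{N_i}+\frac{\zeta+1}{\zeta-1}\sum_{i\in\cA}\frac1{N_i}.$$
This vanishes if and only if $\zeta=-1$ and all $c_i$ equal $1$. Finally, if $\zeta=-1$, then $\nu_i$ is even and $\nu_j$ is odd. So $j$ is the only fold of $i$, and $c_i=1$ by Proposition \ref{prop:c}(2).
\end{proof}

\subsection{Denominators and poles}

\begin{defi}\label{def:DT}
Let $L^\eps$ be the least common multiple of the polynomials $1-u^{-\nu_i}T^{N_i}$, $i\in\cE^\eps$, normalized to have constant term $1$. It is a product of cyclotomic polynomials in monomials $u^{-p}T^q$, up to sign, so it lies in $\Z[u^{-1}][T]$. Consider the following conditions.
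\begin{itemize}
\item[(D)] Two adjacent real components $i,j$ have the same ratio and $e^\eps_{ij}>0$.
\item[(T)] $\eps=\pm$, some $i\in\cE^\eps$ has ratio $\lambda_0$ and $\nu_i$ even, and every such $i$ is terminal.
\end{itemize}
Condition (T) implies (D). By Corollary \ref{cor:order}, (D) implies that $\lambda_0=1/q$ for an integer $q$.
\end{defi}

\begin{thm}\label{thm:den}
For $\eps\in\{\circ,+,-\}$, the denominator of $Z^\eps_\beta(f;T)$ is
$$\begin{cases}
L^\eps&\text{if \emph{(D)} fails},\\[2pt]
L^\eps\cdot(1-u^{-1}T^q)&\text{if \emph{(D)} holds and \emph{(T)} fails},\\[2pt]
L^\eps\cdot(1-u^{-1}T^q)/(1+u^{-1}T^q)&\text{if \emph{(T)} holds}.
\end{cases}$$
\end{thm}

\begin{proof}
The polynomial $L^\eps$ has simple roots, and $T_0$ is one of them if and only if $\cA\ne\emptyset$. We saw that double poles occur exactly when (D) holds, and that they are then the roots of $1-u^{-1}T^q$.

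These are also roots of $L^\eps$. Indeed, start from an edge as in (D). If an end of it is inessential, then by \eqref{eq:sum} this end has a second neighbour with the same ratio. By Lemma \ref{lem:iness} the new edge has the same value of $e$. Continuing in this direction, we reach an element of $\cE^\eps$ of ratio $1/q$.

Let $T_0$ not be a double pole. If $\cA=\emptyset$, it is not a pole, by \eqref{eq:total}. If $\cA\ne\emptyset$, it is a simple pole except in the case described in Theorem \ref{thm:main}. By Lemma \ref{lem:term}, that case occurs exactly when (T) holds and $T_0$ is a root of $1+u^{-1}T^q$.
\end{proof}

\begin{cor}\label{cor:poles}
The poles of $Z^\pm_\beta(f;u^{-s})$ and of $Z^\pm_{mot}(f;\LL^{-s})$ are exactly the numbers $-\nu_i/N_i$ with $i\in\cE^\pm$. They are all simple, except that $-\lambda_0$ has order two when \emph{(D)} holds. The same is true of $Z_\beta$ and $Z_{mot}$, with $\cE^\circ$ in place of $\cE^\pm$.
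\end{cor}

\begin{proof}
For $Z^\eps_\beta$ this is Theorem \ref{thm:den} at the points $T=u^\lambda$. It gives the lower bound for the motivic orders.

For the upper bound, let $\Delta=L^\eps(1-u^{-1}T^q)$ if (D) holds, and $\Delta=L^\eps$ otherwise. The series $\Delta Z^\eps_\beta$ has coefficients in $\Z[u,u^{-1}]$, and it is a polynomial by Theorem \ref{thm:den}. By \eqref{eq:DL} and Lemma \ref{lem:iness},
$$Z^\eps_{mot}=Z^\eps_\beta\big|_{u=\LL}+\sum_{i\in\cE^\eps\text{ exceptional}}\Big([C_i]-\beta(C_i)\big|_{u=\LL}\Big)\psi(\tau_i).$$
Hence $\Delta|_{u=\LL}\cdot Z^\eps_{mot}\in\mathcal M_\R[T]$. Finally, $\Delta$ divides a product of factors $1-u^{-\nu}T^N$ with one factor for each ratio occurring in $\cE^\eps$, and a second one for $\lambda_0$ when (D) holds.
\end{proof}

\begin{cor}\label{cor:union}
The denominators of $Z^+_\beta$ and $Z^-_\beta$ divide that of $Z_\beta$. The order of $s_0\in\Q$ as a pole of $Z_\beta$ is the larger of its orders for $Z_\beta^+$ and $Z^-_\beta$.
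\end{cor}

\begin{proof}
One has $\cE^\circ=\cE^+\cup\cE^-$, and $e^+_{ij}+e_{ij}^-=2$ for every real edge. Now apply Theorem \ref{thm:den}.
\end{proof}

\begin{ex}
Case (T) does occur. For $f=x^2(x^2+y^2)$ there is one exceptional curve. It has data $(2,4)$ and is terminal, its real neighbour being the branch $x=0$ with data $(1,2)$. With $U=u^{-1}T^2$, formula \eqref{eq:DL} gives
$$Z^+_\beta=\frac{(u-1)U^2}{(1-U)^2},\qquad Z_\beta=\frac{(u-1)U^2(u-U)}{(1-U)^2(1+U)} .$$
In case (T) we do not know whether the factor $1+\LL^{-1}T^q$ also cancels in $Z^\pm_{mot}$. This does not affect Corollary \ref{cor:poles}.
\end{ex}

\begin{rem}
In \cite[Corollary 3.17]{J1} the criterion is also written as
$$\operatorname{Poles}(Z^\pm_\beta)=\operatorname{Poles}(Z_\beta)\cap\{-\nu_i/N_i\mid i\in J_\R^\pm\}.$$
The right-hand side can be too large, for a reason unrelated to cancellation: an inessential curve may share its ratio with an essential component outside $J^\pm_\R$.

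Take $f=x^4(x^4-y^4)(y^2+x^6)$. The exceptional curves form a chain with data $(2,10)$, $(3,12)$, $(4,14)$. The middle one is inessential and lies in $J_\R^+$. The branch $x=0$ also has ratio $\frac14$, but $f\le0$ near it. So $-\frac14$ belongs to the right-hand side, whereas the poles of $Z^+_\beta$ are $-\frac15$, $-\frac27$ and $-1$. Corollary \ref{cor:poles} is the form of the criterion that holds for every $f$.
\end{rem}

\section{Topological zeta functions and higher dimension}

\subsection{Topological zeta functions with signs}

Let $\eps=\pm$ and $\xi=1$. If (D) holds, then $-\lambda_0$ is a double pole of $Z^\pm_{top}$ \cite[Proposition 3.4]{J1}. At any other candidate $-\lambda$, the residue is $\sum_{i\in\cA}R_i/N_i$, where $R_i=\lim_{u\to1}(u-1)\rho_i$. Thus $R_i=e_{ij}/\alpha_j$ for a branch, and
\begin{equation}\label{eq:R}
R_i=2c_i+\sum_je_{ij}\Big(\frac1{\alpha_j}-1\Big)
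\end{equation}
for an exceptional curve. With Proposition \ref{prop:c}, this is a test that can be carried out on the resolution graph and the signs of $f$. A single $R_i$ can vanish \cite[Example 3.15]{J1}. The next example shows that nonzero contributions can also cancel, even at the pole given by a real branch.

\begin{ex}\label{ex:top}
Let $f=x^5(x+y)^{15}(x^{10}-y^2)$ and $\eps=+$. The exceptional curves form a chain $E_1,\dots,E_5$, and $E_k$ has data $(k+1,20+2k)$. The components of ratio $\frac15$ are $E_5$ and the branch $x=0$.

The curve $E_5$ meets $E_4$ at a point near which $f\circ\sigma\le0$. It also meets two real branches, each with $\alpha=\frac45$. So $c_5=1$, and $E_5$ contributes $\frac1{30}\cdot\frac52=\frac1{12}$. The branch $x=0$ meets $E_1$, with $\alpha=-\frac{12}5$ and $e=1$, so it contributes $-\frac1{12}$. Thus $-\frac15$ is not a pole of $Z^+_{top}$, although it is a pole of $Z^+_\beta$.
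\end{ex}

\begin{thm}\label{thm:top}
Suppose that the complex germ $\{f=0\}$ is irreducible, with $f$ not necessarily reduced. Then the poles of $Z^\pm_{top}(f;s)$ are exactly the numbers $-\nu_i/N_i$ with $i\in\cE^\pm$.
\end{thm}

\begin{proof}
All components are real. We use the standard shape of the dual graph of a branch \cite{Wa}. The essential exceptional curves have three neighbours and lie on a path ending at the branch. Each of them carries a chain of inessential curves ending in a leaf, and the first one carries two such chains.

Consider such a chain, and number its data $(\nu'_l,N'_l)$ starting from the leaf. By \eqref{eq:rel}, all $N'_l$ are multiples of $N'_1$, and $\nu'_lN'_{l+1}-\nu'_{l+1}N'_l=N_1'$, up to and including the essential curve $E_i$. So the neighbour of $i$ in the chain has $\alpha=N_1'/N_i=1/r$ for an integer $r\ge2$.

For the first essential curve, the two integers $r,r'$ form the first Puiseux pair and are coprime. Its third neighbour then has $\alpha=1-1/r-1/r'>0$. By Corollary \ref{cor:order}, the ratios increase strictly along the path. Hence (D) fails and the essential components have distinct ratios. Both facts are also clear for a smooth germ. It remains to show that $R_i\ne0$ for $i\in\cE^\pm$. This is clear for the branch, and for the first essential curve by \eqref{eq:R}.

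For any later curve, \eqref{eq:sum} lets us label the neighbours $0,1,2$ so that
$$\alpha_0=-\frac{1-y}r,\qquad\alpha_1=\frac1r,\qquad\alpha_2=1-\frac yr,\qquad y\in\Q,\quad 0<y<1 .$$
Then $-\alpha_0<\alpha_1,\alpha_2$. Put
$$\Sigma=\sum_j\frac1{\alpha_j}=\frac r{r-y}-\frac{ry}{1-y}.$$
We have $\Sigma-1=\frac y{r-y}-\frac{ry}{1-y}<0$. We now use Proposition \ref{prop:c} and \eqref{eq:R}.

If $N_i$ is odd, then $R_i=\Sigma-1<0$. If $N_i$ and the three $N_j$ are even, then $R_i=2(\Sigma+c_i-3)$ with $c_i\le3$. This can vanish only if $\Sigma=0$, that is, if $y^2-(r+1)y+1=0$. A monic integer polynomial has no rational root in $(0,1)$, so $R_i\neq0$.

Otherwise, by \eqref{eq:rel}, $N_i$ is even and exactly one neighbour $l$ has $N_l$ even. If $e_{il}=0$, then $c_i=1$ and $R_i=\sum_{j\ne l}1/\alpha_j\ne0$. If $e_{il}=2$, then $c_i\in\{1,2\}$ and $R_i=\Sigma+1/\alpha_l+2c_i-4$. This is negative if $l=0$, and also if $l=2$ and $c_i=1$. In the remaining cases, $R_i=0$ is equivalent to
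\begin{align*}
y^2-(r+2)y+2&=0&&(l=2,\ c_i=2),\\
2y^2-2(r+1)y+r&=0&&(l=1,\ c_i=1),\\
2y^2-2(r+1)y+r+1&=0&&(l=1,\ c_i=2).
\end{align*}
The first polynomial is monic. The other two have discriminants $4(r^2+1)$ and $4(r^2-1)$, which are not squares for $r\ge2$. So none has a rational root in $(0,1)$.
\end{proof}

\subsection{Three variables}\label{ss:dim3}

Corollary \ref{cor:union} does not mention a resolution, so it makes sense in any dimension. It is false in every dimension $d\ge3$. Adding unused variables does not change the zeta functions, so one example suffices.

\begin{prop}\label{prop:dim3}
For $f=x^2+y^2+z^3$, the point $T=u^{4/3}$ is a pole of $Z_\beta^-(f;T)$ but not of $Z_\beta(f;T)$.
\end{prop}

\begin{proof}
Let $x_k,y_k,z_k$ be the coefficients of an arc. Consider first the arcs $(t^3x',t^3y',t^2z')$, where $(x',y',z')$ is an arc at the origin. They contribute $u^{-8}T^6$ times the whole zeta function. We divide the other arcs into five classes.
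\begin{itemize}
\item $(x_1,y_1)\ne0$. The order is $2$ and the leading coefficient is positive.
\item $x_1=y_1=0$ and $z_1\ne0$. The order is $3$.
\item $x_1=y_1=z_1=0$ and $(x_2,y_2)\ne0$. The order is $4$ and the leading coefficient is positive.
\item These five coefficients vanish and $f(x_3,y_3,z_2)\ne0$. The order is $6$.
\item These five coefficients vanish and $(x_3,y_3,z_2)$ is a nonzero point of $\{f=0\}$. This point is smooth, so each later coefficient of $f\circ\gamma$ is a nonconstant affine function of three new coefficients of the arc.
\end{itemize}
Every level set of $f$ projects to the $(x,y)$-plane by a regular homeomorphism, so it has $\beta=u^2$ (see \cite{MP2} and \cite[Remark 3.7]{J1}). Summing over the classes, we get
$$(1-u^{-8}T^6)Z_\beta^-=G,\qquad(1-u^{-8}T^6)Z_\beta=(u-1)(G+H),$$
where
$$G=u^{-3}T^3+u^{-6}T^6+\frac{(u^2-1)u^{-8}T^7}{u-T},\qquad H=(u+1)(u^{-2}T^2+u^{-5}T^4).$$
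At $u=w^3$ and $T=w^4$, the factor $1-u^{-8}T^6$ has a simple zero, while $H=w+w^2+w^4+w^5=-G$. So $G\ne0$ and $G+H=0$ there.
\end{proof}

\end{document}
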